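\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\begin{document}
\title[The Indirect Coulomb Energy Has No Gradient Expansion]{The Two-Dimensional Indirect Coulomb Energy Has No Gradient Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider $N$ electrons in the plane with single particle density $\sigma(x/\sqrt N)$, where $\sigma$ is a smooth profile. We prove that their lowest indirect Coulomb energy exceeds its local density approximation by at least $c\sqrt N$, and that the exponent $1/2$ is optimal. Hence the conjectured sharp Lieb--Oxford inequality, with the Wigner crystal constant $1.9605\ldots$ and no gradient term, holds for every such profile once $N$ is large. It also follows that the second order gradient expansion, which predicts a correction of order one, does not exist. The correction comes from the strain and the defects that a nonuniform density forces on the crystal.
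\end{abstract}
\maketitle

\section{Introduction}

A central problem of density functional theory is to estimate the Coulomb repulsion of $N$ electrons in terms of their density. For a normalized, symmetric or antisymmetric $\psi\in L^2(\R^{2N})$, let
$$\rho_\psi(x)=N\int|\psi|^2(x,x_2,\dots,x_N)\,\dd x_2\cdots\dd x_N .$$
The \emph{indirect energy} is
$$E(\psi)=\Big\langle\psi,\sum_{i<j}|x_i-x_j|^{-1}\psi\Big\rangle-D(\rho_\psi,\rho_\psi),\qquad D(\rho,\rho)=\frac12\iint\frac{\rho(x)\rho(y)}{|x-y|}\,\dd x\,\dd y .$$
In three dimensions, Lieb \cite{Li79} and Lieb and Oxford \cite{LiOx81} bounded the corresponding quantity from below by $-C\int\rho_\psi^{4/3}$. The constant $1.68$ of \cite{LiOx81} was lowered to $1.58$ in \cite{LLS22}, and to less than $1.451$ in the recent preprint \cite{Ion26}. In two dimensions, Lieb, Solovej, and Yngvason \cite{LiSoYn95} proved
\begin{equation}\label{eq:LO}
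E(\psi)\ge-C\int_{\R^2}\rho_\psi^{3/2}\,\dd x
\end{equation}
with $C\approx481$. Benguria, Gallegos, and Tu\v{s}ek \cite{BeGaTu12} reached any constant above $5.91$ by subtracting a multiple of $\int|\nabla\rho_\psi^{1/4}|^2$ on the right side (see also \cite{BeTu12}). R\"as\"anen, Pittalis, Capelle, and Proetto \cite{RaPiCaPr09} conjectured that the best constant in \eqref{eq:LO} is
$$C_W=1.9605\ldots,$$
where $-C_W$ is the energy per particle of the triangular Wigner crystal of density one \cite{BoMa77}. Its definition is recalled in \eqref{eq:ewald}.

The conjecture is most delicate for slowly varying densities $\rho_N(x)=\sigma(x/\sqrt N)$. For these, the lowest indirect energy is given to leading order by the local density approximation \cite{LLS18,CoPe19}, whose constant is the jellium energy \cite{CoPe17,LLS19}. By the recent proof of the universal optimality of the triangular lattice \cite{OA26} (see also \cite{MuSi26}), this reads
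\begin{equation}\label{eq:LDA}
\inf_{\rho_\psi=\rho_N}E(\psi)=-C_W\int_{\R^2}\rho_N^{3/2}\,\dd x+o(N).
\end{equation}
The conjecture therefore depends on the sign of the remainder. The remainder is commonly modeled by a second order gradient term. Scaling fixes this term to be a multiple of $\int|\nabla\rho_N^{1/4}|^2$, which does not depend on $N$. In three dimensions such a \emph{gradient expansion} is the basis of the point charge plus continuum model \cite{SePeKu00} and its successors \cite{Co26}. Its bearing on the Lieb--Oxford bound was studied numerically in \cite{Da22}. To our knowledge, neither the sign nor the order of the remainder in \eqref{eq:LDA} has been established.

The following theorem determines its sign and its exponent.

\begin{theorem}[Correction to the local density approximation]\label{thm:main}
Let $\sigma$ be a probability density on $\R^2$ such that $\sqrt\sigma$ is integrable and of class $C^2$, with bounded second derivatives. Let $\rho_N(x)=\sigma(x/\sqrt N)$.

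\smallskip\noindent
{\rm(a)} There are $c>0$ and $N_0$, depending only on $\sigma$, such that for $N\ge N_0$ every $\psi$ with $\rho_\psi=\rho_N$ satisfies
\begin{equation}\label{eq:lower}
E(\psi)\ge-C_W\int_{\R^2}\rho_\psi^{3/2}\,\dd x+c\sqrt N .
\end{equation}
{\rm(b)} If $\sqrt\sigma$ is a Schwartz function, then for every $\eta>0$ and all large $N$ there is a $\psi$, of either symmetry, with $\rho_\psi=\rho_N$ and
\begin{equation}\label{eq:upper}
E(\psi)\le-C_W\int_{\R^2}\rho_\psi^{3/2}\,\dd x+N^{1/2+\eta}.
\end{equation}
\end{theorem}

\begin{remarks}
i) By scaling, the conjectured sharp form of \eqref{eq:LO} holds strictly for all the densities $Nt^2\sigma(tx)$, $t>0$, $N\ge N_0$. We do not prove the conjecture for arbitrary densities, and we do not compute $c$ or $N_0$.

\smallskip\noindent
ii) No gradient expansion holds, whatever its coefficient. More generally, let $f(s)=f(0)+O(s^q)$ on $[0,\infty)$, with $1<q\le2$, and let $\nabla\sigma^{1/4}\in L^2$. By H\"older's inequality, $\int\rho_N^{3/2}f(|\nabla\rho_N|/\rho_N^{3/2})$ differs from $f(0)\int\rho_N^{3/2}$ by $O(N^{1-q/2})$. Every such generalized gradient approximation thus misses the leading correction.

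\smallskip\noindent
iii) The justification of the gradient expansion is posed as an open problem in \cite{LLS20}, in three dimensions and with the kinetic energy included. Our theorem answers the planar question without kinetic energy in the negative. It makes no claim about the other cases.

\smallskip\noindent
iv) Physicists have long argued that a Wigner crystal of varying density contains dislocations, with a density proportional to $|\nabla\sqrt\rho|$ \cite{KoSh98,MuMo07}. That picture motivates the theorem. Part (a), however, does not assume that $\psi$ is crystalline.
\end{remarks}

Let $\Lambda$ be the triangular lattice of density one, and $a=(2/\sqrt3)^{1/2}$ its minimal distance. The dual lattice $\Lambda^*$ is a rotated copy of $\Lambda$. We write $\hat f(k)=\int f(x)e^{-2\pi ik\cdot x}\dd x$, and denote by $\cS$ the space of real radial Schwartz functions on $\R^2$. Radial functions are also regarded as functions of the radius. Part (a) uses the following result on the crystal of constant density. It is proved with computer assistance in the preprint \cite[Section 1.2 and Theorem 2.1]{OA26}, whose repository also reports a formal verification of this statement.

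\begin{theorem}[OpenAI \cite{OA26}]\label{thm:OA}
For every $t>0$ there is $f_t\in\cS$ such that $f_t(x)\le e^{-\pi t^2|x|^2}$, with equality on $\Lambda\setminus\{0\}$, and $\hat f_t\ge0$, with equality on $\Lambda^*\setminus\{0\}$.
\end{theorem}

In Section 2 we show that the short range part of the repulsion controls the strain and the defects of a configuration. In Section 3 a discrete Gauss--Bonnet argument shows that these always amount to at least $c\sqrt N$. Parts (a) and (b) of the main theorem are proved in Sections 4 and 5.

\section{A stability result for an auxiliary short range system}

Throughout, $L=\sqrt N$ is large. The positive constants $c,C$ may depend on $\sigma$, but not on $L$ or on the positions of the particles. We shall measure distances in units of the local spacing. Put
$$\lambda=\sqrt{\rho_N},\quad\delta=L^{-3/5},\quad\mu=\lambda+\delta,\quad u=\log\mu,\quad\varepsilon=L^{-1}\mu^{-3/2}\le L^{-1/10}.$$
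Since $\lambda\ge0$ and $|\nabla^2\lambda|\le CL^{-2}$, Taylor's formula gives $|\nabla\lambda|^2\le CL^{-2}\lambda$. In particular $\sigma^{1/4}$ is Lipschitz and square integrable, so $\sigma$ tends to zero at infinity. Moreover,
\begin{equation}\label{eq:mu}
\mu\le C,\qquad|\nabla\sqrt\mu|\le C/L,\qquad|\nabla u|\le C\varepsilon\mu,\qquad|\nabla^2u|\le C\varepsilon^2\mu^2 .
\end{equation}
For two points $x,y$ define
\begin{equation}\label{eq:mrs}
m=\sqrt{\mu(x)\mu(y)},\qquad r=m|x-y|,\qquad s=\tfrac12(u(x)-u(y)).
\end{equation}
This rescaling of lengths is the one used in discrete conformal geometry \cite{Lu04}. We have
\begin{equation}\label{eq:temper}
e^{|s|}\le1+CL^{-1/10}r,\qquad e^{|s|}\le C(1+r)^{3/4},\qquad|s|\le C\varepsilon(x)(1+r)^3 .
\end{equation}
Indeed, $|\nabla\mu^{-1}|\le CL^{-1/10}$ gives $2|\sinh s|\le CL^{-1/10}r$, hence the first bound. The second follows from the first and $e^{|s|}\le CL^{3/10}$. The third follows from the second and $|e^{-s}-1|\le C\varepsilon(x)\mu(x)|x-y|$, which is the Lipschitz bound on $\sqrt\mu$.

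Given finitely many distinct points $x_i$, we use the notation $\mu_i,\varepsilon_i,m_{ij},r_{ij}$ in the obvious way, and set $\cN_i(R)=\{j: r_{ij}\le R\}$. Sums over pairs are over ordered pairs. Fix a sufficiently small absolute constant $\tau>0$.
\begin{itemize}
\item We call $ij$ a \emph{bond}, and write $i\sim j$, if $|r_{ij}-a|<\tau$.
\item We let $c_i$ be the number of $j\ne i$ with $r_{ij}\le a-\tau$.
\item We call $i$ \emph{regular} if exactly six $j\neq i$ have $r_{ij}\le1.2a$, and all six are bonded to $i$.
\item We put $d_i=\sum_{j\sim i}(r_{ij}-a)^2$ if $i$ is regular, and $d_i=1$ otherwise.
\end{itemize}
Let $b=2a/\sqrt3$, and let $B_i$ be the disk of diameter $b/\mu_i$ centered at $x_i$. Define
$$\cD=\sum_i\mu_i(d_i+c_i),\qquad\cH=\int_{\R^2\setminus\bigcup B_i}(\mu^3-\delta^3)\,\dd x,\qquad\cE=\delta^3\sum_i\mu_i^{-2}\ge\sum_i\mu_i\varepsilon_i^2 .$$
Thus $\cD$ measures strain and defects, $\cH$ measures holes, and $\cE$ will be an error term. Finally, for a radial function $g$ and for $T>0$, let
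$$S(g)=\sum_{l\in\Lambda\setminus0}g(|l|),\qquad P(g)=\sum_{l\in\Lambda\setminus0}|l|\,g'(|l|),\qquad\varphi_T(r)=2\int_T^\infty e^{-\pi t^2r^2}\dd t .$$
Note that $\varphi_0(r)=1/r$. The goal of this section is the following theorem.

\begin{theorem}\label{thm:stab}
There are $T>0$ and a neighborhood $\mathcal U$ of zero in $\cS$ with the following property. If $g\in\mathcal U$, $h=\varphi_T+g$, and $p=-P(h)/4$, then for large $L$ every configuration satisfies
$$\sum_{i\ne j}m_{ij}h(r_{ij})\ge(S(h)+2p)\sum_i\mu_i-2p\int(\mu^3-\delta^3)\,\dd x+c(\cD+\cH)-C\cE .$$
\end{theorem}

We need three lemmas. The first controls clustering.

\begin{lemma}\label{lem:count}
Let $R\ge1$, $0\le y_i\le\bar y\le1$, and $Y_i=\min\{1,\sum_{j\in\cN_i(R)}y_j\}$. Then
\begin{align}
\sum_i\mu_iy_i\,\#\cN_i(R)&\le CR^C\sum_i\mu_i(y_i+\bar yc_i),\label{eq:count1}\\
\sum_i\mu_iY_i\,\#\cN_i(R)&\le CR^C\sum_i\mu_i(y_i+c_i).\label{eq:count2}
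\end{align}
\end{lemma}

\begin{proof}
Choose a maximal set of particles with mutual distances $r\ge a/4$, and attach every other particle to one of them at distance $r<a/4$. This divides the particles into clusters $Q$, of sizes $n_Q$, with $n_Q(n_Q-1)\le\sum_{i\in Q}c_i$. Call $Q,Q'$ adjacent if $r_{ij}\le R$ for some $i\in Q$, $j\in Q'$. By \eqref{eq:temper} and a comparison of areas, each cluster is adjacent to at most $CR^C$ clusters, and the values of $\mu$ on adjacent clusters differ by a factor of at most $CR^C$. Now
$$n_{Q'}\sum_{i\in Q}y_i\le\sum_{i\in Q}y_i+\bar y\,\big(n_Q(n_Q-1)+n_{Q'}(n_{Q'}-1)\big),$$
and summation over adjacent pairs gives \eqref{eq:count1}. Since $\sum\mu_iY_i\le CR^C\sum\mu_jy_j\#\cN_j(R)$, two applications of \eqref{eq:count1} give \eqref{eq:count2}.
\end{proof}

In particular,
\begin{equation}\label{eq:count3}
\sum_i\mu_i\varepsilon_i^2\,\#\cN_i(R)\le CR^C(\cE+L^{-1/5}\cD).
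\end{equation}
We shall also use the following fact several times.
\begin{itemize}
\item[(H)] Six points at distance $a+O(t)$ from the origin, with mutual distances at least $a-O(t)$, lie within $O(t)$ of the vertices of a regular hexagon of side $a$ centered at the origin.
\end{itemize}
It holds because the six consecutive angles are at least $\pi/3-O(t)$ and add up to $2\pi$.

The second lemma reduces a smooth interaction to a sum over bonds. For constant density, reductions of this kind go back to Theil \cite{Th06}.

\begin{lemma}\label{lem:bonds}
There is a continuous norm $\|\cdot\|$ on $\cS$ such that, for large $L$ and all $g\in\cS$,
$$\Big|\sum_{i\ne j}m_{ij}g(r_{ij})-S(g)\sum_i\mu_i-\frac{P(g)}{6a}\sum_{i\sim j}m_{ij}(r_{ij}-a)\Big|\le C\|g\|(\cD+\cE).$$
\end{lemma}

\begin{proof}
By a dyadic partition of unity, it suffices to prove the bound $CR^C(\cD+\cE)$ when $g$ is supported in $[0,R]$, $R\ge10$, and $\|g\|_{C^2}\le1$. We write $O^*$ for bounds with a constant $CR^C$. By \eqref{eq:temper} and \eqref{eq:count3} we may replace $m_{ij}$ in the first sum by $(\mu_i+\mu_j)/2=m_{ij}\cosh s$, and then, by symmetry, by $\mu_i$. Put
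$$Y_i=\min\Big\{1,\sum_{j\in\cN_i(20R)}(d_j+\varepsilon_j^2)\Big\}.$$
By \eqref{eq:count2}, an error $O^*(\mu_iY_i\#\cN_i(20R))$ for each $i$ is admissible. Call $i$ \emph{perfect} if $Y_i\le c_0R^{-C_0}$, where $c_0$ is small and $C_0$ is large. All terms belonging to imperfect $i$ are admissible errors.

\emph{Charts.} Let $i$ be perfect. All particles in $\cN_i(20R)$ are then regular. Use the coordinate $y=\mu_i(x-x_i)$. By (H), the neighbors of each particle in $|y|\le15R$ form a regular hexagon up to $O^*(\sqrt{Y_i})$. The hexagons around two bonded particles share the direction of that bond. Proceeding along chains of $O(R)$ bonds we find, after a rotation, a particle at $y_l=l+O^*(\sqrt{Y_i})$ for each $l\in\Lambda$ with $|l|\le10R$. There is no other particle in $|y|\le9R$, since it would be within $0.6a$ of a regular one. We call this labeling the chart at $i$.

By \eqref{eq:mu}, the value of $u$ at the particle labeled $l$ is $u(x_i)+2\kappa\cdot l+O^*(Y_i)$, where $|\kappa|\le C\varepsilon_i$. The vector field $\xi(l)=2(\kappa\cdot l)l-|l|^2\kappa$ satisfies
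$$(l-l')\cdot(\xi(l)-\xi(l'))=|l-l'|^2\,\kappa\cdot(l+l').$$
Hence, with $v_l=y_l-l+\xi(l)$,
\begin{equation}\label{eq:lin}
r_{ll'}=|l-l'|+e_{ll'}(v)+O^*(Y_i),\qquad e_{ll'}(v)=\frac{(l-l')\cdot(v_l-v_{l'})}{|l-l'|}.
\end{equation}
Thus the gradient of the density is absorbed into the displacement, and
$$\sum_{j\ne i}g(r_{ij})=S(g)+\sum_{l\neq0}g'(|l|)e_{0l}(v)+O^*(Y_i).$$

\emph{Reduction to bonds.} Take a regular lattice hexagon $H$ centered at $0$, lying between the disks of radii $R$ and $2R$. Triangles are infinitesimally rigid. Following chains of triangles, we see that any $v:H\cap\Lambda\to\R^2$ is within $CR^2\max|e_{ll'}(v)|$ of an infinitesimal rigid motion, the maximum being over the bonds of $H$. By the Hahn--Banach theorem there are numbers $\gamma_{ll'}=O^*(1)$, indexed by the ordered bonds of $H$, such that
$$\sum_{l\ne0}g'(|l|)e_{0l}(v)=\sum_{l\sim l'}\gamma_{ll'}e_{ll'}(v)\qquad\text{for all }v.$$
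By averaging, we may take $\gamma$ invariant under the symmetries of $H$. We extend it by zero outside $H$. The choice $v_l=l$ gives $a\sum\gamma_{ll'}=P(g)$. Therefore the sum of $\gamma_{ll'}$ over the bonds with any one of the six directions is $P(g)/6a$. By \eqref{eq:lin}, it remains to evaluate
\begin{equation}\label{eq:triple}
\sum_{i\text{ perfect}}\ \sum_{j\sim k}\mu_i\,\gamma^i_{jk}\,(r_{jk}-a),
\end{equation}
where $\gamma^i_{jk}$ is the value of $\gamma$ at the labels of $j,k$ relative to the label of $i$.

If $i$ and $j$ are both perfect, their charts give the same $\gamma^i_{jk}$. Indeed, squared lattice distances lie in $a^2\Z$, so the two labelings of the triple are congruent, and an isometry taking a bond of $\Lambda$ to a bond preserves $\Lambda$. Triples in which only one of $i,j$ is perfect give admissible errors. We may thus sum in \eqref{eq:triple} over perfect $j$ and all $i$, using the chart at $j$. There $\mu_i=m_{jk}(1+O^*(\varepsilon_j))$, $\varepsilon_j|r_{jk}-a|\le Y_j$, and $\sum_i\gamma^i_{jk}=P(g)/6a$. This proves the lemma.
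\end{proof}

Let $\ell(r)$ be the area of the intersection of two disks of diameter $b$ whose centers are a distance $r$ apart. Then $\ell'(r)=-\sqrt{(b^2-r^2)_+}$. So $\ell$ is convex, and a computation gives
\begin{equation}\label{eq:lens}
6\ell(a)=2\ell(0)-2,\qquad6a\ell'(a)=-4 .
\end{equation}
The third lemma rests on the integrality of particle numbers, as in Yamada's inequality \cite{Ya61}.

\begin{lemma}\label{lem:cover}
For large $L$,
$$\sum_{i\ne j}m_{ij}\ell(r_{ij})\ge(6\ell(a)+2)\sum_i\mu_i-2\int(\mu^3-\delta^3)\,\dd x+2\cH-C(\cE+L^{-1/10}\cD).$$
\end{lemma}

\begin{proof}
Let $n(x)$ be the number of disks $B_i$ containing $x$. Then $n(n-1)-2n+2=(n-1)(n-2)$ is nonnegative, and equals $2$ where $n=0$. Integrating against $\mu^3-\delta^3$ gives
$$\sum_{i\ne j}\int_{B_i\cap B_j}\mu^3\ge2\sum_i\int_{B_i}\mu^3-2\int(\mu^3-\delta^3)+2\cH-C\cE .$$
By \eqref{eq:mu}, $\int_{B_i}\mu^3=\mu_i(\ell(0)+O(\varepsilon_i^2))$. Two disks can meet only if $r_{ij}\le1.2a$, and then
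$$\int_{B_i\cap B_j}\mu^3=m_{ij}\big(\ell(r_{ij})+O(\varepsilon_i)\big).$$
For a bond the error improves to $O(\varepsilon_i^2)$. Indeed, the area of the lens is then a smooth symmetric function of the two radii. Its centroid is within $O(\varepsilon_i/\mu_i)$ of the midpoint of the bond, where $\mu=m_{ij}(1+O(\varepsilon_i^2))$. If $r_{ij}\le1.2a$ and $ij$ is not a bond, then $d_i=1$. The errors can therefore be summed by \eqref{eq:count1} and \eqref{eq:count3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
As $T\to\infty$, locally uniformly in $r>0$,
\begin{equation}\label{eq:laplace}
\varphi_T^{(n)}(r)=(1+o(1))\,(-2\pi T^2r)^n\,\frac{e^{-\pi T^2r^2}}{\pi Tr^2}.
\end{equation}
Take a smooth cutoff $0\le\chi\le1$, equal to $1$ on $[0,1.3a]$ and to $0$ beyond $1.5a$. Write $h=\chi\varphi_T+\tilde g$. Let $\mathcal U=\{g:\|g\|<|\varphi_T'(a)|/T\}$. Then $p=(\frac32a+o(1))|\varphi_T'(a)|>0$ and $\|\tilde g\|=o(p)$ as $T\to\infty$, uniformly in $g\in\mathcal U$. Lemma \ref{lem:bonds} gives
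\begin{equation}\label{eq:hq}
\sum_{i\ne j}m_{ij}h(r_{ij})\ge S(\tilde g)\sum_i\mu_i+p\sum_{i\ne j}m_{ij}(q+\ell)(r_{ij})-o(p)(\cD+\cE),
\end{equation}
where
$$q(r)=\frac1p\Big(\chi\varphi_T(r)+\frac{P(\tilde g)}{6a}(r-a)\mathbf 1_{|r-a|<\tau}\Big)-\ell(r).$$

By \eqref{eq:lens}, $q'(a)=0$. By \eqref{eq:laplace}, $q(a)\to-\ell(a)$ and $M:=\inf_{r\le a-\tau}q(r)\to\infty$. For large $T$, \eqref{eq:laplace} also gives $q''\ge1$ on $(a-\tau,a+T^{-2}]$. It gives $q'\ge|\ell'(a)|/2\ge\tau$ on $[a+T^{-2},a+\tau)$, because $|\varphi_T'|\le(e^{-2\pi a}+o(1))|\varphi_T'(a)|$ there. Consequently $q\ge M\mathbf 1_{r\le a-\tau}+\tilde q$, with
$$\tilde q(r)=\begin{cases}0,&r\le a-\tau,\\ q(a)+\frac12(r-a)^2,&|r-a|<\tau,\\-\ell(r),&r\ge a+\tau.\end{cases}$$
We claim that, if $c_j=0$ for all $j\in\cN_i(1.2a)$, then
\begin{equation}\label{eq:site}
\sum_{j\ne i}\tilde q(r_{ij})\ge6q(a)+c\,d_i ,
\end{equation}
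with $c$ independent of $T$. The proof is a count of neighbors, as in \cite{Ra81}. Consider two points with norms in $[a,b]$ and mutual distance at least $a$. By the law of cosines they subtend an angle of more than $51.3^\circ$, and of more than $53.6^\circ$ if one norm is at most $1.05a$. For small $\tau$ and large $L$ the same bounds hold for the particles with $0<r_{ij}\le b$, as seen from $x_i$. So there are at most seven of these, and three cases arise.
\begin{itemize}
\item There are seven. Since $2\cdot53.6+5\cdot51.3>360$, all have $r_{ij}>1.05a$. By convexity, the sum in \eqref{eq:site} is at least $-7\ell(1.05a)\ge-5\ell(a)$.
\item There are at most six, and fewer than six bonds. The sum is at least $5q(a)-\ell(a+\tau)$.
\item There are six, all bonded to $i$. By (H) there is no room for another particle in $\cN_i(1.2a)$. So $i$ is regular, and the sum is $6q(a)+d_i/2$.
\end{itemize}
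Since $q(a)\to-\ell(a)$, \eqref{eq:site} follows for large $T$.

For the other $i$, \eqref{eq:site} fails by at most $C\#\cN_i(1.2a)$. By \eqref{eq:count2} with $y_j=\mathbf 1_{c_j>0}$, the total loss, with weights $\mu_i$, is at most $C\sum\mu_ic_i$. For large $T$ it is absorbed by the term with $M$. Passing from $\mu_i$ to $m_{ij}$ by \eqref{eq:count3}, we obtain
$$\sum_{i\ne j}m_{ij}q(r_{ij})\ge6q(a)\sum_i\mu_i+c\cD-C\cE,$$
with $c$ independent of $T$. Insert this and Lemma \ref{lem:cover} into \eqref{eq:hq}. Since $S(\tilde g)+6p(q+\ell)(a)=S(h)$, the theorem follows on fixing $T$ large enough.
\end{proof}

\section{A lower bound on the strain and the defects}

A configuration with $\cD=\cH=0$ would be close to an equilateral triangulation for the metric $\mu^2|\dd x|^2$. Such triangulations carry curvature only in multiples of $\pi/3$, whereas the curvature $-\Delta u\,\dd x$ of the metric is spread out. We now make this obstruction quantitative.

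\begin{theorem}\label{thm:defects}
For large $L$, every configuration satisfies $\cD+\cH\ge cL$.
\end{theorem}

The following lemma is what avoids the loss of a logarithm.

\begin{lemma}\label{lem:net}
Let $Z\subset\R^2$ have $n$ points. Put $w(x)=\operatorname{dist}(x,Z)$, and let $\gamma(x)$ be the diameter of $\{z\in Z:|z-x|\le3w(x)\}$. If the points of a set $Y$ have mutual distances at least $c$, and $w\ge1$ on $Y$, then $\sum_{x\in Y}\gamma(x)^2w(x)^{-4}\le Cn$.
\end{lemma}

\begin{proof}
Order $Z$ so that each $z_k$ maximizes $s_k=\operatorname{dist}(z_k,\{z_1,\dots,z_{k-1}\})$, with $s_1=\infty$. Fix $x\in Y$ with $\gamma=\gamma(x)>0$. The points with $s_k\ge\gamma/3$ form an initial segment, and every point of $Z$ is within $\gamma/3$ of one of them. Apply this to two points realizing the diameter $\gamma$. We get distinct points $z_h,z_k$ of the segment, $h<k$, at distance at most $5\gamma/3$. Since $\gamma\le6w(x)$,
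$$\gamma/3\le s_k\le10w(x),\qquad w(x)\le|x-z_k|\le5w(x).$$
Thus $\gamma^2w^{-4}\le Cs_k^2|x-z_k|^{-4}$ for some $k\ge2$ with $|x-z_k|\ge\max\{1,s_k/10\}$. For each $k$, the sum of $s_k^2|x-z_k|^{-4}$ over such $x\in Y$ is at most $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:defects}]
\emph{Step 1: curvature.} The function $\log\sigma$ attains its maximum, so it is not harmonic on $\{\sigma>0\}$. After a translation, there is $\varrho>0$ such that $\sigma$ and $\Delta\log\sigma$ do not vanish on $\{|x|\le5\varrho\}$, and the integral of $|\Delta\log\sqrt\sigma|$ over this disk is less than $\pi/12$. Let $\Omega=\{|x|<5\varrho L\}$. On $\Omega$ we have $\mu\ge c$ and $\varepsilon\le C/L$. If $\mathbf 1_{|x|\le\varrho L}\le\zeta\le\mathbf 1_{\Omega}$ and $L$ is large, then $c\le|\int\zeta\Delta u|\le\pi/6$. Hence
\begin{equation}\label{eq:curv}
\operatorname{dist}\Big(\int\zeta\Delta u\,\dd x,\ \frac\pi3\Z\Big)\ge c .
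\end{equation}

\emph{Step 2: a cutoff that avoids the defects.} Choose a constant $R_1$ such that, for $x\in\Omega$ at distance at least $R_1$ from all particles, the unit disk around $x$ meets no $B_i$. Let $Z$ consist of a maximal $1$-separated set of such $x$, of the irregular particles in $\Omega$, and of $O(1)$ further points which ensure $w\le\varrho L/10$ on $\Omega$. Then
$$n=\#Z\le C(1+\cD+\cH).$$
Fix a large constant $R_0$. If $|x|\le4\varrho L$ and $w(x)\ge R_0$, then some particle is within $R_1$ of $x$, and all particles within $R_0$ of $x$ are regular. Apply (H), with $t=\tau$, around the particle nearest to $x$ and around those near it. We see that near $x$ the configuration is a small deformation of a triangular lattice. In particular, the triples of mutually bonded particles triangulate a neighborhood of $x$, with six triangles at each vertex.

Take a Whitney partition of unity $\{\chi_Q\}$ on $\R^2\setminus Z$. It has bounded overlap, satisfies $|\nabla^k\chi_Q|\le Cw^{-k}$ for $k=1,2$, and has centers $x_Q$ with $|x-x_Q|\le w(x)/2$ on $\operatorname{supp}\chi_Q$. Let $z_Q$ be a point of $Z$ nearest to $x_Q$, so that $|x-z_Q|\le2w(x)$ on $\operatorname{supp}\chi_Q$. For $2\varrho L\le t\le3\varrho L$ define
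$$\zeta=\sum_{Q:\,|z_Q|<t}\chi_Q\quad\text{on }\Omega,\qquad\zeta=0\quad\text{outside }\Omega .$$
Then $\zeta=1$ for $|x|\le\varrho L$, and $\zeta=0$ for $|x|\ge3.5\varrho L$.

Call $t$ \emph{good} if the circle $|x|=t$ has distance more than $10R_0$ from $Z$. We may assume that at least half of the values of $t$ are good, since otherwise $n\ge cL$ and we are done. For good $t$, the function $\zeta$ is locally equal to $0$ or $1$ on $\{w<3R_0\}$, and so extends smoothly across $Z$.

For $|x|\le4\varrho L$, let $M_k(x)$ be the supremum of $|\nabla^k\zeta|$ on the disk of radius $w(x)/3$ around $x$. Only points $z_Q$ within $3w(x)$ of $x$ matter on this disk. So $M_k(x)=0$ unless $t$ lies in a certain interval of length $\gamma(x)$. Denoting the average over good $t$ by a bar, we get
\begin{equation}\label{eq:avg}
\overline{M_k(x)}\le\frac{C\gamma(x)}{L\,w(x)^k},\qquad k=1,2 .
\end{equation}

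\emph{Step 3: a quantized sum.} Fix a good $t$. Let $Y$ be the set of particles with $|x_i|\le4\varrho L$ and $w(x_i)\ge R_0$. Consider the triangles $\triangle$ of mutually bonded particles of $Y$, with Euclidean angles $\alpha_{\triangle,i}$, and set
$$\Theta=\sum_\triangle\sum_{i\in\triangle}\zeta_i\Big(\alpha_{\triangle,i}-\frac\pi3\Big),\qquad\zeta_i=\zeta(x_i).$$
We claim that $\Theta\in\frac\pi3\Z$. A vertex with $0<\zeta_i<1$ belongs to six triangles, whose angles there add up to $2\pi$. Hence $\Theta$ does not change if we round all $\zeta_i$ to $0$ or $1$. After rounding, orient each edge with unequal values from $1$ to $0$. Such an edge meets $\operatorname{supp}\nabla\zeta$, so it has one triangle on its left and one on its right. A triangle with three equal values contributes zero. Any other triangle lies to the left of one oriented edge $e$ and to the right of another, $e'$. Modulo $\pi/3$, it contributes $\arg e'-\arg e$. The sum telescopes, and the claim follows.

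\emph{Step 4: expansion of the sum.} In a nearly equilateral triangle $ijk$, the law of cosines gives
$$\alpha_i-\frac\pi3=\frac1{\sqrt3}\log\frac{|x_j-x_k|^2}{|x_i-x_j|\,|x_i-x_k|}$$
up to an error quadratic in the distortion. With $\omega_{jk}=\log(r_{jk}/a)$ and $u_i=u(x_i)$, this becomes
$$\alpha_i-\frac\pi3=\frac{2\omega_{jk}-\omega_{ij}-\omega_{ik}}{\sqrt3}+\frac{2u_i-u_j-u_k}{2\sqrt3}+O(d+L^{-2}).$$
Here and below, $d$ stands for the sum of the $d_i$ over the vertices involved. We treat the three terms in turn.

In the contribution of the first term, collect the two triangles $ijk$ and $i'jk$ on an edge $jk$. (If only one is present, $\zeta$ is constant on it.) They give $\frac2{\sqrt3}\omega_{jk}(\zeta_i+\zeta_{i'}-\zeta_j-\zeta_k)$. Since $x_i+x_{i'}-x_j-x_k=O(\sqrt d+L^{-1})$, this is $O(M_2\sqrt d+M_1(d+L^{-2}))$.

The second term contributes, for each triangle, a sum over its three edges,
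$$\frac1{2\sqrt3}\sum_{\{j,k\}\subset\triangle}(\zeta_j-\zeta_k)(u_j-u_k)=\int_\triangle\nabla\zeta\cdot\nabla u\,\dd x+O\big(M_2L^{-1}+M_1(d+L^{-2})\big).$$
This holds because the identity is exact for affine functions on an equilateral triangle.

The three remainders in a triangle add up to zero, as do the other terms. We may therefore subtract a constant from $\zeta$ there, and they contribute $O(M_1(d+L^{-2}))$.

The triangles cover $\operatorname{supp}\nabla\zeta$, so altogether
$$\Big|\Theta+\int\zeta\Delta u\,\dd x\Big|\le C\sum_{i\in Y}\Big(M_2(x_i)(\sqrt{d_i}+L^{-1})+M_1(x_i)(d_i+L^{-2})\Big).$$
By \eqref{eq:curv} and Step 3, the left side is at least $c$. The particles of $Y$ are regular, hence uniformly separated, and $\sum_Y(d_i+L^{-2})\le C(\cD+1)$. Average over good $t$, and use \eqref{eq:avg}, $\gamma\le6w$, the Schwarz inequality, and Lemma \ref{lem:net}. We get
$$c\le\frac CL\Big(\sqrt{n(\cD+1)}+\cD+1\Big)\le\frac CL(1+\cD+\cH).\qedhere$$
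\end{proof}

\section{Proof of Theorem \ref{thm:main}(a)}

We first recall Ewald's formula, which we take as the definition of $C_W$. Write $1/|x|=F+W$, where $F$ is smooth and radial, and $W$ agrees with a Schwartz function near infinity. Then
\begin{equation}\label{eq:ewald}
-2C_W=S(W)-\int_{\R^2}W\,\dd x-F(0)+\sum_{k\in\Lambda^*\setminus0}\hat F(k).
\end{equation}
Two choices of $F$ differ by a Schwartz function. By Poisson summation, the right side is therefore independent of the choice.

Our argument combines the linear programming bound of Cohn and Kumar \cite{CoKu07} with the idea of Lieb and Oxford \cite{LiOx81} of smearing each charge on its own length scale. Fix a smooth $\theta$ with $0\le\theta\le1$, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$.

\begin{lemma}\label{lem:split}
With $T$ and $\mathcal U$ as in Theorem \ref{thm:stab}, we can write $1/r=F+W$, with
$$F(r)=\int_0^\infty\theta(t)^2\beta(tr)\,\dd t+(A*A)(r),\qquad W=\varphi_T+g+v,$$
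where $\beta,A,g,v\in\cS$ have the following properties:
\begin{itemize}
\item $\hat\beta\ge0$ is supported in $\{|k|\le a/2\}$, and $\int_0^\infty\beta(r)\,\dd r=1$;
\item $\hat A=0$ on $\Lambda^*\setminus\{0\}$;
\item $g\in\mathcal U$, $v\ge0$, and $v=0$ on $\Lambda\setminus\{0\}$.
\end{itemize}
\end{lemma}

\begin{proof}
We make three approximations in $\cS$, and collect their errors in $g$. For $0<t_0<T$ let $G=1/r-\varphi_{t_0}$. Then $|k|\hat G(k)=\operatorname{erfc}(\sqrt\pi|k|/t_0)\ge1-2|k|/t_0$. Let $0\le\chi\le1$ be a smooth radial cutoff, equal to $1$ for $|k|\le a/2$ and supported in $\{|k|<a\}$. As $t_0\to0$, $(1-\chi)\hat G\to0$ in $\cS$. We fix a small $t_0$ and put this part of $G$ into $g$.

Choose $\beta_1\in\cS$ with $\hat\beta_1\ge0$ supported in the unit disk, $\hat\beta_1(0)>0$, and $\int_0^\infty\beta_1=\int_0^\infty\hat\beta_1=1$. (The two integrals agree because $1/|x|$ is its own Fourier transform.) Put $\beta(r)=\kappa\beta_1(\kappa r)$ and $F_0(r)=\int_0^\infty\theta(t)^2\beta(tr)\,\dd t$. Then $\hat F_0$ vanishes for $|k|\ge\kappa$, while for $|k|\le\kappa$
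$$|k|\hat F_0(k)\le\int_{|k|/\kappa}^\infty\hat\beta_1(t)\,\dd t\le1-c|k|/\kappa .$$
For small $\kappa$ we thus have $\hat F_0\le\chi\hat G$. Also $G-F_0\in\cS$, because $1/r-F_0=\int_0^\infty(1-\theta^2)\beta(tr)\,\dd t$ decays rapidly with its derivatives. So $\hat f_0=\chi\hat G-\hat F_0$ defines $f_0\in\cS$, with $\hat f_0\ge0$ vanishing on $\Lambda^*\setminus\{0\}$.

Second, approximate $\varphi_{t_0}-\varphi_T$ in $\cS$ by a Riemann sum $\sum_j\alpha_je^{-\pi t_j^2r^2}$ with $\alpha_j>0$. By Theorem \ref{thm:OA} this sum equals $\sum_j\alpha_jf_{t_j}+v$, with $v$ as required.

Third, we approximate $f=f_0+\sum_j\alpha_jf_{t_j}$ by a convolution square. For large $R$, $\chi(k/R)^2\hat f$ is close to $\hat f$. Let $\Pi(k)$ be the product of $|k|^2-\varkappa^2$ over the distinct nonzero lengths $\varkappa\le2aR$ of vectors of $\Lambda^*$. Since $\hat f$ is radial and nonnegative, it vanishes to second order on these circles. So $\hat f/\Pi^2$ is smooth and nonnegative for $|k|<2aR$. Take $\hat A=\chi(k/R)\,\Pi\,(\hat f/\Pi^2+\eta)^{1/2}$, with $\eta>0$ small.
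\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Take the splitting of Lemma \ref{lem:split}. Put $h=\varphi_T+g$, $p=-P(h)/4$, $U=\int W$, and $\rho=\rho_N$. The function $v$ has double zeros on $\Lambda\setminus\{0\}$, and $\hat F$ has double zeros on $\Lambda^*\setminus\{0\}$. Apply \eqref{eq:ewald} to $1/r=tF(tr)+tW(tr)$. Its value at $t=1$ gives $S(h)-U-F(0)=-2C_W$, and its derivative there gives $S(h)+P(h)+U-F(0)=0$. Hence
\begin{equation}\label{eq:const}
S(h)-F(0)=U-2C_W,\qquad2p=U-C_W .
\end{equation}

Let $A_x(z)=\mu(x)^{3/2}A(\mu(x)(z-x))$, and define
$$K(x,y)=\int_0^\infty\theta\Big(\frac t{\mu(x)}\Big)\theta\Big(\frac t{\mu(y)}\Big)\beta(t|x-y|)\,\dd t+\int_{\R^2}A_x(z)A_y(z)\,\dd z .$$
This kernel is bounded, continuous, and positive semidefinite, and $K(x,x)=F(0)\mu(x)$. Test it with the measure $\sum_i\delta_{x_i}-\rho\,\dd x$, and take the expectation $\langle\cdot\rangle$ with respect to $|\psi|^2$. With $V(x,y)=|x-y|^{-1}-K(x,y)$, this yields
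\begin{equation}\label{eq:onsager}
2E(\psi)\ge\Big\langle\sum_{i\ne j}V(x_i,x_j)\Big\rangle-\iint V(x,y)\rho(x)\rho(y)\,\dd x\,\dd y-F(0)\int\mu\rho\,\dd x .
\end{equation}

In the notation \eqref{eq:mrs}, we claim that for every $n$
\begin{equation}\label{eq:symbol}
\begin{split}
V(x,y)&=mW(r)+O\big(\mu(x)\varepsilon(x)^2(1+r)^{-n}\big)\\
&=\tfrac m2\big(e^sW(e^sr)+e^{-s}W(e^{-s}r)\big)+O\big(\mu(x)\varepsilon(x)^2(1+r)^{-n}\big).
\end{split}
\end{equation}
Indeed, $K=m\,k(r,s)$ with
$$k(r,s)=\int_0^\infty\theta(te^{-s})\theta(te^s)\beta(tr)\,\dd t+\int_{\R^2}A(e^sz)A\big(e^{-s}(z-(r,0))\big)\,\dd z .$$
This function is even in $s$, and $k(r,0)=F(r)$. Moreover,
$$|\partial_s^2k(r,s)|\le C_ne^{2|s|}(1+re^{-|s|})^{-n}.$$
For the first integral this holds because only $e^{-|s|}/2\le t\le1$ contributes to the derivative. For the second it holds because $z$ is at distance at least $r/2$ from $0$ or from $(r,0)$. The same bound holds for $\partial_s^2(e^sW(e^sr))$, since $(1+r\partial_r)W=-(1+r\partial_r)F$ lies in $\cS$. Taylor's formula in $s$ and \eqref{eq:temper} now give \eqref{eq:symbol}.

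Note that
$$\int\rho\mu\varepsilon^2\,\dd x\le\langle\cE\rangle=\delta^3\int\frac{\lambda^2}{\mu^2}\,\dd x\le\delta^2\int\lambda\,\dd x\le CL^{4/5}.$$
In the double integral in \eqref{eq:onsager} we use the second line of \eqref{eq:symbol}. By \eqref{eq:temper}, $\int\rho(y)(1+r)^{-n}\dd y\le C$ for large $n$, so the error is $O(L^{4/5})$. By symmetry, the main term is $\iint\rho(x)\mu(x)W(\mu(x)|x-y|)\rho(y)$. Expand $\rho(y)$ around $x$. The linear term integrates to zero, and
$$|\nabla^2\rho(y)|\le CL^{-2}\mu(y)\le CL^{-2}\mu(x)(1+\mu(x)|x-y|)^2 .$$
The remainder thus contributes at most $C\int\rho\mu\varepsilon^2$. Therefore
$$\iint V(x,y)\rho(x)\rho(y)\,\dd x\,\dd y=U\int\frac{\rho^2}\mu\,\dd x+O(L^{4/5}).$$

In the sum in \eqref{eq:onsager} we use the first line of \eqref{eq:symbol}. By \eqref{eq:count3} and a dyadic decomposition, the error is at most $C(\cE+L^{-1/5}\cD)$. Since $W\ge h$, Theorems \ref{thm:stab} and \ref{thm:defects}, together with \eqref{eq:const}, give
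$$2E(\psi)\ge(2U-3C_W)\int\mu\rho-U\int\frac{\rho^2}\mu-(U-C_W)\int(\mu^3-\delta^3)+cL-CL^{4/5}.$$
Let $I=\int\rho^{3/2}$. Up to $O(\delta^2\int\lambda)=O(L^{4/5})$, the three integrals equal $I+\delta N$, $I-\delta N$, and $I+3\delta N$. The terms with $\delta N$ cancel, and so do those with $U$. What remains is $2E(\psi)\ge-2C_WI+cL-CL^{4/5}$, which proves \eqref{eq:lower}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}(b)}

The trial state is a floating Wigner crystal with about $L$ dislocations, completed by a fluid of independent particles. A floating crystal was combined with a fluid, at constant density, in \cite{LLS19}.

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Fix a small $\eta>0$. We write $X\lesssim X'$ if $|X|\le C_\eta L^{C\eta}X'$, with an absolute constant in the exponent. Since $\eta$ is arbitrary, it suffices to reach $-C_W\int\lambda^3$ up to an error $\lesssim L$. Let $h=\sqrt L$ and $d(x)=\operatorname{dist}(x,h\Z^2)$. The crystal will occupy part of
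$$G=\{\lambda>L^{-1/3}/4,\ \lambda d>L^\eta/4\}.$$
For large $L$, the set $\{\lambda>L^{-1/3}/4\}$ lies in the disk of radius $L^{1+\eta/2}$. Cutting off $\lambda$ smoothly, we get $\tilde\lambda$, equal to $\lambda$ on this disk, supported in the doubled disk, and with $|\partial^\alpha\tilde\lambda|\le C_\alpha L^{-|\alpha|}$.

\emph{Step 1: the dislocations.} We construct a smooth map $\xi:\R^2\setminus h\Z^2\to\R^2/\Lambda$ with
\begin{equation}\label{eq:xi}
\nabla\xi=\tilde\lambda\,\mathrm{Id}+B,\qquad\operatorname{tr}B=0,\qquad|\partial^\alpha B|\le C_\alpha(\log L)\,d^{-1-|\alpha|}.
\end{equation}
The curl of $\tilde\lambda\,\mathrm{Id}$, taken row by row, is $\nabla^\perp\tilde\lambda$. List the points of $h\Z^2$ in the centered square of side $10L^{1+\eta/2}$ as $z_1,\dots,z_M$, so that consecutive points are neighbors. Let $\chi_n$ be the corresponding members of a smooth periodic partition of unity at scale $h$. The vectors $t_n=\int\chi_n\nabla^\perp\tilde\lambda$ are bounded and add up to zero. Rounding their partial sums to $\Lambda$, we find $b_n\in\Lambda$ such that $s_n=\sum_{j\le n}(b_j-t_j)$ is bounded and $s_M=0$. Then
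$$\sum_nb_n\delta_{z_n}-\nabla^\perp\tilde\lambda=\sum_n\nu_n,\qquad\nu_n=t_n\delta_{z_n}-\chi_n\nabla^\perp\tilde\lambda+s_n(\delta_{z_n}-\delta_{z_{n+1}}).$$
Each $\nu_n$ has total mass zero and is supported within $Ch$ of $z_n$. Its atoms are bounded, and the derivatives of its smooth part are $O(h^{-2-|\alpha|})$.

Identify $\R^2$ with $\mathbb C$. For $v\in\mathbb C$, let $\Gamma_v$ be the gradient of the vector field
$$\frac v{2\pi}\arg z+\frac{\bar v}{4\pi i}\,\frac z{\bar z}.$$
The $\partial_z$ derivative of this field is purely imaginary, so $\Gamma_v$ is trace free. Also, $\Gamma_v$ is real linear in $v$, is homogeneous of degree $-1$, and has curl $v\delta_0$. Put $B=\sum_n\Gamma*\nu_n$. The $O(1)$ terms with $|x-z_n|\le Ch$ have derivatives $O(d^{-1-|\alpha|})$, and the others have derivatives $O(h|x-z_n|^{-2-|\alpha|})$. This gives the bound in \eqref{eq:xi}. The curl of $\tilde\lambda\,\mathrm{Id}+B$ is $\sum b_n\delta_{z_n}$, so its periods lie in $\Lambda$, and $\xi$ exists.

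On $G$ we have $\nabla\xi=\lambda(\mathrm{Id}+o(1))$, and the Jacobian is $J=\lambda^2+\det B$.

\emph{Step 2: sums over the crystal.} Let $X_\omega=G\cap\xi^{-1}(\omega)$ for $\omega\in\R^2/\Lambda$. Say that $f$ is \emph{slow of size} $f^*$ if $|\partial^\alpha f|\le C_\alpha f^*(L^{-\eta/2}\lambda)^{|\alpha|}$ on $G$ for all $\alpha$. By \eqref{eq:xi}, $\nabla\xi$ is slow of size $\lambda$. If $f\in C_c^\infty(G)$ is slow of size $1$, then, uniformly in $\omega$,
\begin{equation}\label{eq:poisson}
\sum_{y\in X_\omega}f(y)=\int fJ\,\dd y+O(L^{-10}).
\end{equation}
Indeed, the left side is a smooth function of $\omega$ with Fourier coefficients $\int fJe^{-2\pi ik\cdot\xi}$, $k\in\Lambda^*$. For $k\ne0$, each integration by parts along $\nabla(k\cdot\xi)/|\nabla(k\cdot\xi)|^2$ gains a factor $L^{-\eta/2}/|k|$.

\emph{Step 3: the state.} Let $\vartheta(t)=1-\theta(t/2)$, which is $0$ for $t\le1$ and $1$ for $t\ge2$. Define
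$$p=\vartheta(L^{1/3}\lambda)\,\vartheta(L^{-\eta}\lambda d)\,\frac{\lambda^2}{\lambda^2+|B|^2},\qquad\tilde p=\vartheta(2L^{1/3}\lambda)\,\vartheta(2L^{-\eta}\lambda d).$$
Both lie in $C_c^\infty(G)$ and are slow of size $1$; note that the factors containing $d$ vary only where $d\ll h$. Also, $\tilde p=1$ on the support of $p$.

Choose $\omega$ uniformly at random, and keep each $y\in X_\omega$ independently with probability $p(y)$. The retained points have density $\rho'=pJ\le\lambda^2$. On $\{\lambda\ge2L^{-1/3}\}$, both $(1-p)\lambda^2$ and $\lambda^2-\rho'$ are $\lesssim(1+d)^{-2}$, and the integral of $(1+d)^{-2}$ over this set is $\lesssim L$. On the complement, $\int\lambda^3\lesssim L$ and $\int\lambda^2\lesssim L^{4/3}$. Hence
\begin{equation}\label{eq:loss}
\int\lambda(\lambda^2-p\rho')\,\dd x\lesssim L,\qquad\int(1-p)\rho'\,\dd x\lesssim L^{4/3}.
\end{equation}

Let $n$ be the number of retained points. We have $\int_G|B|^2\le CL^{1+\eta}\log^3L$. On the other hand, $\tilde p$ vanishes on at least $cL$ disjoint disks, each carrying a mass of at least $cL^{2\eta}$ for the density $\lambda^2$. So \eqref{eq:poisson} gives, in every realization,
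$$n\le\sum_{X_\omega}\tilde p\le N-cL^{1+2\eta}.$$
We add $N-n$ independent points with law $\pi_0=(\lambda^2-\rho')/\int(\lambda^2-\rho')$. The result has exactly $N$ points and exactly the density $\rho_N$. Since $\pi_0\le C/L$, the potential $\Phi=\pi_0*|x|^{-1}$ is at most $CL^{-1/2}$.

Let $E'$ be the expected repulsion of the retained points minus $D(\rho',\rho')$. Conditioning on these points shows that the total indirect energy is at most
$$E'-\operatorname{Cov}\Big(n,\sum_{y\text{ retained}}\Phi(y)\Big)+\operatorname{Var}(n)\,D(\pi_0,\pi_0).$$
By \eqref{eq:poisson}, the mean of $n$ given $\omega$ is constant up to $O(L^{-10})$. So the covariance is $\int(1-p)\rho'\Phi+o(1)\ge-1$. Likewise $\operatorname{Var}(n)\lesssim L^{4/3}$, by \eqref{eq:loss}, and the last term is $\lesssim L^{5/6}$. It remains to estimate $E'$.

\emph{Step 4: the energy of the crystal.} By the change of variables formula,
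\begin{equation}\label{eq:Eprime}
2E'=\int\rho'(x)\Big[\sum_{y\in X_{\xi(x)}\setminus\{x\}}\frac{p(y)}{|y-x|}-\int\frac{p(y)J(y)}{|y-x|}\,\dd y\Big]\dd x .
\end{equation}
Fix $x$ in the support of $p$. Functions without an argument are now evaluated at $x$. Put
$$R=L^{\eta/2}/\lambda,\qquad\kappa=L^{-1}\lambda^{-2}+(\lambda d)^{-2},\qquad W(r)=\big(1-\vartheta(L^{-\eta/2}r)\big)/r,$$
and split $1/r=\lambda W(\lambda r)+\vartheta(r/R)/r$. The function $y\mapsto p(y)\vartheta(|y-x|/R)/|y-x|$ is slow of size $1$, because either $\lambda(y)\ge\lambda/2$ or $|y-x|\ge cL^{2/3}$. By \eqref{eq:poisson}, it contributes $O(L^{-10})$ to the bracket.

The other part lives on $|y-x|\le2R$. The disk $|y-x|\le4R$ lies in $G$. On it $\xi$ lifts to an injective map into $\R^2$, with $|\nabla^2\xi|\lesssim\lambda^2\kappa$. So the relevant points of $X_{\xi(x)}$ are $x+(\nabla\xi)^{-1}l$, $l\in\Lambda$, up to errors $\lesssim\kappa/\lambda$. On the same disk $J(y)-J\lesssim\lambda^2\kappa$. Also $p(y)-p\lesssim\kappa$, since the first factor of $p$ varies by $\lesssim L^{-1}\lambda^{-2}$, and the other two differ from $1$ by $\lesssim(\lambda d)^{-2}$. Up to an error $\lesssim\lambda\kappa$, the bracket therefore equals $p\lambda\Psi(B/\lambda)$, where
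$$\Psi(Q)=\sum_{l\in\Lambda\setminus0}W\big(|(\mathrm{Id}+Q)^{-1}l|\big)-\det(\mathrm{Id}+Q)\int W .$$
For small $Q$ the second derivatives of $\Psi$ are $\lesssim1$. By the symmetries of $\Lambda$, its linear term is a multiple of $\operatorname{tr}Q$, which vanishes for $Q=B/\lambda$. Finally, \eqref{eq:ewald} with $F(r)=\vartheta(L^{-\eta/2}r)/r$ gives $\Psi(0)=-2C_W+O(L^{-10})$. Hence the bracket is $-2C_Wp\lambda$, up to an error $\lesssim\lambda\kappa$. Since
$$\int_G\lambda^3\kappa\,\dd x\le L^{-1}\int\lambda\,\dd x+C\int_Gd^{-2}\,\dd x\lesssim L,$$
\eqref{eq:Eprime} and \eqref{eq:loss} give $E'+C_W\int\lambda^3\lesssim L$.

\emph{Step 5: the wave function.} Take a fine square grid, and resample each retained point independently within its square, with law proportional to $\rho'$. The density does not change. The energy changes arbitrarily little, because the retained points are uniformly separated and $\Phi$ is uniformly continuous. After a random labeling, the $N$ points have a symmetric probability density on $\R^{2N}$. Let $\psi$ be its square root. In the antisymmetric case, multiply $\psi$ by the sign of the permutation that orders the first coordinates. This proves \eqref{eq:upper}.
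\end{proof}

\begin{remark}
Consider the Gaussian densities $\rho(x)=(N\alpha/\pi)e^{-\alpha|x|^2}$, $\alpha>0$. It was computed in \cite{BeGaTu12} that
$$\frac{\int|\nabla\rho^{1/4}|^2\,\dd x}{\int\rho^{3/2}\,\dd x}=\frac{3\pi}{2N}.$$
A gradient expansion would thus place the best constant in \eqref{eq:LO} for these densities within $O(1/N)$ of $C_W$. Theorem \ref{thm:main} shows instead that
$$\sup_{\rho_\psi=\rho}\frac{-E(\psi)}{\int\rho^{3/2}\,\dd x}=C_W-N^{-1/2+o(1)}.$$
\end{remark}

\end{document}
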